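# Sharp Subsample Sizes for Pointwise and Simultaneous Inference in Functional Linear Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional L-optimality subsampling (FLoS) method of Liu, You and Cao rests on a central limit theorem for a weighted penalized spline estimator computed from $L$ curves. That theorem assumes an eigenvalue bound which fails for every square-integrable predictor as the number of knots grows. In its range of subsample sizes, the bias can also dominate the standard error. We modify the draws and the weights. Let $d$ be the effective degrees of freedom of the full-data fit. With at most $2d$ extra draws on average, the new estimator has positive weights and is exactly unbiased for the full-data fit. Under moment conditions, and without an eigenvalue bound, it is asymptotically normal at each point, with the original sandwich variance, whenever $d/L\to0$. Its standardized supremum has the corresponding Gaussian approximation whenever $d\log L/L\to0$. We show that neither condition can be relaxed by any procedure that reads $L$ responses.

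## 1 Introduction

When a regression data set contains a very large number of curves, one may fit the model to a weighted subsample. Inference then requires the distribution of the subsample estimator around the full-data estimator. For functional predictors the dimension of the fit grows with the data, so one also needs to know how large the subsample must be.

For scalar predictors of fixed dimension, Wang et al. (2018) and Ai et al. (2021) proved asymptotic normality and derived optimal probabilities. Liu, You and Cao (2021, 2023) brought this approach to functional regression. We refer to their 2021 paper as LYC. Its main results, Theorems 3 and 5, state that the subsample estimator of the slope at a point is conditionally asymptotically normal, with a sandwich variance. They assume $L=o(K^2)$, where $K$ is the number of knots, and a lower bound on the eigenvalues of the design. He and Yan (2022) studied sampling for functional principal component regression, and Vayness and Sangnier (2026) proved asymptotic normality for subsampling in reproducing kernel Hilbert spaces.

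In growing dimension the main obstacle is a bias of order $d/L$, which is comparable to the standard error unless $L\gg d^2$. For independent observations, Chang et al. (2023) reduce the requirement to about $d^{3/2}$ by a bias correction. Lam et al. (2026) treat uniform subsampling in proportional dimension, under a linear model with independent errors and without conditioning on the data. Volume sampling removes the bias exactly (Dereziński and Warmuth, 2018; Dereziński et al., 2022; see Rhee, 2026, for ridge regression). Those results bound quadratic losses and covariances, and do not give limit laws.

We propose a self-correcting version of the LYC sampling scheme. It has the following properties.

1. The estimator is a penalized least squares fit with positive weights, and it is exactly unbiased. Its variance differs from the sandwich formula by a term of order $d/L^2$, in finite samples and for every linear functional (Theorem 1).
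2. The pointwise limit of LYC holds whenever $L\gg d$, with no logarithmic factor and no upper bound on $L$ (Theorem 2). The number of knots may exceed $L$.
3. The Gaussian approximation holds simultaneously over the domain whenever $L\gg d\log L$ (Theorem 3).
4. Both ranges are the largest possible, even for adaptive, biased and nonlinear procedures (Theorem 5).

We know of no earlier limit theorem, conditional on general data and centred at the full-data fit, that covers these ranges.

Three earlier ideas enter the construction. Our weights are a running version of the leverage-corrected weights $1/(Lp_i-h_i)$, which Niu et al. (2025, 2026) use to reduce bias. Adapting the probabilities to the current sample to avoid a logarithm comes from spectral sparsification (Batson et al., 2012; Lee and Sun, 2018; Chen and Price, 2019). The treatment of suprema adapts the smooth-maximum interpolation of Chatterjee (2005) and Chernozhukov et al. (2015).

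Section 2 describes the model and the limitations of independent sampling. Section 3 presents the method and its theory, Section 4 gives the lower bounds, and Section 5 concludes. All proofs are in the Appendix.

## 2 Preliminary

### 2.1 Functional Linear Model

We work with the centred model
$$y_i=\int_0^1x_i(t)\beta(t)\,dt+\varepsilon_i,\qquad i=1,\dots,n.$$
Unless stated otherwise, the data are arbitrary and fixed, and probabilities refer to the subsampling. Limits are taken along sequences of data sets with $L\to\infty$, and all quantities may vary along the sequence. We write $|\cdot|$ for the Euclidean norm and $c,C$ for positive constants.

### 2.2 Estimating $\beta(t)$ from Full Data

Let $N(t)\in\mathbb R^m$ be the B-spline basis of a fixed positive degree on $K$ quasi-uniform interior knots, so that $m=K+O(1)$. Let $D$ be the roughness penalty matrix and let $\lambda\ge0$. Put
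$$N_i=\int_0^1x_i(t)N(t)\,dt,\qquad H=\sum_iN_iN_i^T+\lambda D,\qquad \hat c=H^{-1}\sum_iN_iy_i,$$
where $H$ is assumed invertible. The full-data estimator is $\hat\beta(t)=N(t)^T\hat c$. Its residuals, leverages and effective degrees of freedom are
$$r_i=y_i-N_i^T\hat c,\qquad h_i=N_i^TH^{-1}N_i,\qquad d=\sum_ih_i\le m.$$

Given positive probabilities $p_1,\dots,p_n$ and $a\in\mathbb R^m$, define
$$\alpha_i(a)=a^TH^{-1}N_i,\qquad \sigma^2(a)=\sum_i\frac{\alpha_i(a)^2r_i^2}{p_i}.$$
For $a=N(t)$ we write $\alpha_i(t)$ and $\sigma^2(t)$. The latter is exactly the sandwich variance in Theorem 3 of LYC. We also use
$$\|v\|_H^2=v^THv,\qquad \|z\|_k=\Big\{\sum_ip_i\,|z_i/\sqrt{p_i}|^k\Big\}^{1/k}\quad(z\in\mathbb R^n).$$
The second norm is nondecreasing in $k$. By the Cauchy–Schwarz inequality,
$$\sum_i|\alpha_i(a)r_i|\le\sigma(a)\le\|\alpha(a)\|_4\|r\|_4.\tag{1}$$

### 2.3 Limitations of Independent Subsampling

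A subsample estimator minimizes
$$\sum_iw_i(y_i-N_i^Tc)^2+\lambda c^TDc,\tag{2}$$
where $w_i=0$ outside the subsample. LYC make $L$ independent draws and add $1/(Lp_i)$ to $w_i$ at each draw of $i$. Their optimal probabilities are $p_i^{\rm FLoS}\propto|r_i||N_i|$, and their Assumption 4 requires $\lambda_{\min}(n^{-1}\sum_iN_iN_i^T)\ge c/K$.

**Proposition 1.**

(i) If the $x_i$ are copies of a process $X$ with $E\int X^2<\infty$, then $\lambda_{\min}(n^{-1}\sum_iN_iN_i^T)=O_P(K^{-2})$.

(ii) Let $L=o(K^2)$ and $p=p^{\rm FLoS}$. There are data sets satisfying Assumptions 1 and 2 below on which, with probability tending to one, the estimator from independent draws is undefined or exceeds $\hat\beta(t)$ by at least $cK\sigma(t)/L$.

By (i), the eigenvalue assumption cannot hold as $K\to\infty$. By (ii), it cannot simply be replaced by moment conditions on the data, because the standardized error can be of order $K/\sqrt L\to\infty$.

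## 3 The Self-Correcting Subsampling Method

### 3.1 Subsample Estimator

Put $\rho=\max_ih_i/(Lp_i)$ and suppose that $0<\rho\le1/4$.

**Algorithm 1 (self-correcting subsampling).**

- **Step 1.** Start with all $w_i=0$ and let a clock $u$ run from 0 to 1. With the current weights, put
$$A_u=\sum_i(1-u+w_i)N_iN_i^T+\lambda D.$$
- **Step 2.** Draw observation $i$, with replacement, at the rate
$$\nu_i(u)=Lp_i+\rho^{-1}\|(A_u^{-1}-H^{-1})N_i\|_H^2.\tag{3}$$
- **Step 3.** When $i$ is drawn, add $1/(\nu_i-N_i^TA_u^{-1}N_i)$ to $w_i$. Both terms are evaluated just before the draw.
- **Step 4.** At $u=1$, read the sampled responses and minimize (2). Call the minimizer $\tilde c$, and put $\tilde\beta(t)=N(t)^T\tilde c$.

The draws and weights depend on the responses only through $p$. We regard the two terms of (3) as generating separate draws. The first gives independent counts $R_i^0\sim{\rm Poisson}(Lp_i)$. The second gives the *extra draws*, which favour observations whose influence on the fit has changed. Define the linear statistic
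$$Z(a)=\sum_i\alpha_i(a)r_i\Big(\frac{R_i^0}{Lp_i}-1\Big),$$
whose variance is $\sigma^2(a)/L$.

**Theorem 1.** For any data and any $p$ with $0<\rho\le1/4$, the following hold.

(i) The sampled observations have positive weights, $\tilde c$ is almost surely unique, and the expected number of extra draws is at most $2d$.

(ii) $E\tilde c=\hat c$ and $E\|\tilde c-\hat c\|_H^2\le3\rho|r|^2$.

(iii) There is an absolute constant $C$ such that, for every $a\in\mathbb R^m$,
$$\big|L\operatorname{Var}(a^T\tilde c)-\sigma^2(a)\big|+L\,E\{a^T(\tilde c-\hat c)-Z(a)\}^2\le C\rho\,\|\alpha(a)\|_4^2\|r\|_4^2.\tag{4}$$

### 3.2 Asymptotic Results of $\tilde\beta(t)$

**Assumption 1.** $h_i\le Cdp_i$ for all $i$.

**Assumption 2.** $\sigma(t)>0$, $\|\alpha(t)\|_4\|r\|_4\le C\sigma(t)$, and for every $\delta>0$,
$$\frac1{\sigma^2(t)}\sum_i\frac{\alpha_i(t)^2r_i^2}{p_i}\,1\big\{|\alpha_i(t)r_i|>\delta\sqrt L\,p_i\sigma(t)\big\}\to0.$$

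**Assumption 3.** $\sigma(t)>0$ for all $t$. For some fixed $\gamma$, $K\le L^\gamma$ and $\min_ip_i\ge L^{-\gamma}$. For each $k\ge4$ there is a constant $C_k$ such that, eventually along the sequence,
$$\|\alpha(a)\|_k\|r\|_k\le C_k\sigma(a)\qquad\text{for all }s,t\text{ and all }a\in\operatorname{span}\{N(s),N(t)\}.$$

**Remark 1.** Assumption 1 gives $\rho\le Cd/L$. It can always be arranged by mixing $p$ with the leverage distribution. Assumption 2 consists of a fourth-moment bound and the Lindeberg condition. Assumption 3 implies it, by taking $k=8$. Section 3.3 verifies both under the functional linear model.

**Theorem 2.** Under Assumptions 1 and 2, if $d/L\to0$, then
$$\frac{\sqrt L\{\tilde\beta(t)-\hat\beta(t)\}}{\sigma(t)}\to N(0,1)\quad\text{in distribution}.\tag{5}$$
The left side has mean zero and variance $1+O(d/L)$.

Let $\mathbb G$ be the centred Gaussian process with covariance $\sum_i\alpha_i(s)\alpha_i(t)r_i^2/\{p_i\sigma(s)\sigma(t)\}$.

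**Theorem 3.** Under Assumptions 1 and 3, if $d\log L/L\to0$, then for any nonempty sets $T\subseteq[0,1]$,
$$\sup_x\left|P\Big(\sup_{t\in T}\frac{\sqrt L|\tilde\beta(t)-\hat\beta(t)|}{\sigma(t)}\le x\Big)-P\Big(\sup_{t\in T}|\mathbb G(t)|\le x\Big)\right|\to0.\tag{6}$$

**Remark 2.** The number of draws is $L+O_P(\sqrt L+d)$. Both limits can also be attained with at most $L$ draws. Run the algorithm with a smaller size $L'$, and stop if the budget is exhausted. Choose $L-L'\gg\sqrt L+d$, with $L-L'=o(L)$ for (5) and $L-L'=o(L/\log L)$ for (6).

### 3.3 Optimal Subsampling Probabilities

The limiting variance is the same function of $p$ as in LYC, so their optimal probabilities remain available.

**Algorithm 2 (self-correcting FLoS).** Fix $\theta\in(0,1/3)$.

- **Step 1.** Run Algorithm 1 with size $\sqrt{Ld}$ and probabilities $(1/n+h_i/d)/2$. Let $r_i^0$ be the residuals of this pilot fit.
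- **Step 2.** Put
$$p_i=(1-2\theta)\frac{|r_i^0||N_i|}{\sum_j|r_j^0||N_j|}+\frac\theta n+\frac{\theta h_i}d.$$
- **Step 3.** Run Algorithm 1 with size $L$ and these probabilities.

Let $\Sigma=EN_1N_1^T$. The population version of the penalized fit is $\beta_*(t)=N(t)^Tc_*$, where $c_*=(\Sigma+\lambda D/n)^{-1}EN_1y_1$.

**Assumption 4.** The pairs $(x_i,\varepsilon_i)$ are independent copies of $(X,\varepsilon)$, where $X$ and $\varepsilon$ are independent and centred. The law of $\varepsilon$ is fixed, with $0<E\varepsilon^4<\infty$. For all square-integrable $f$,
$$E\langle X,f\rangle^4\le C\{E\langle X,f\rangle^2\}^2<\infty.$$
Moreover, $\Sigma$ is invertible, $K=o(\sqrt n)$, and $E\langle X,\beta-\beta_*\rangle^2\to0$.

The kurtosis condition is standard in functional regression (Cai and Yuan, 2012) and holds for every Gaussian predictor. The eigenvalues of the covariance operator may decay at any rate.

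**Theorem 4.** Apply Algorithm 2 under Assumption 4. The limits below are conditional on the data and the pilot, in probability.

(i) If $d/L\to0$ in probability, then (5) holds for every $t$, and
$$\sigma^2(t)\le\{(1-3\theta)^{-1}+o_P(1)\}\,\sigma^2_{\rm FLoS}(t),$$
where $\sigma^2_{\rm FLoS}$ is the sandwich variance for $p^{\rm FLoS}$. If $L=o(n)$, then $\hat\beta(t)$ can be replaced by $\beta_*(t)$ in (5).

(ii) Suppose also that the standardized variables $\langle X,f\rangle$ are uniformly sub-Gaussian, that $\varepsilon$ has all moments, and that $\log n=O(\log L)$. If $d\log L/L\to0$ in probability, then (6) holds.

Letting $\theta\to0$ sufficiently slowly gives a variance asymptotically no larger than that in Theorem 5 of LYC.

**Remark 3.** Forming $H$ and the leverages costs $O(nK^2)$, which is more than the $O(nK)$ pass used by LYC. For pointwise inference under Assumption 4, this cost can be avoided. Apply Algorithm 2 to a uniform sample of $n_1\gg K^2+L$ curves, with penalty $\lambda n_1/n$. This leaves $\beta_*$ unchanged. By the proof of (i), the fits to $n_1$ and to $n$ curves are both within $o_P\{\sigma(t)/\sqrt L\}$ of $\beta_*(t)$. Hence (5) still holds around the full-data fit.

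## 4 Sharpness of the Conditions

In this section a *procedure* sees all the curves, reads responses one at a time, and returns an arbitrary estimate $\tilde\beta$. Its choices may be random and may depend on the responses already read.

**Theorem 5.** Let $\lambda=0$, $n=m^5$ and $p_i=1/n$, and let $L\ge m\to\infty$ be integers. Consider any procedure that reads at most $L$ responses.

(i) If $L=O(m)$, there are data sets with $d=m$, satisfying Assumptions 1–3, and points $t$ for which (5) fails.

(ii) If $L=O(m\log m)$, there are such data sets and finite sets $T$ for which (6) fails.

In both cases, intervals of the nominal width undercover by an amount bounded away from zero.

One might also hope to replace the right side of (4) by a multiple of $\sigma^2(a)$, which would remove the fourth-moment bound. This is impossible with $o(K^2)$ responses.

**Proposition 2.** Let $\lambda=0$ and $m\ge3$. There are curves and points $t_1,\dots,t_m$ with the following property. Suppose a procedure satisfies $E\{\tilde\beta(t_j)-\hat\beta(t_j)\}^2\le C\sigma^2(t_j)$ for some finite $C$, all $j$ and all response vectors $y$. Then, when $y=0$, it almost surely reads at least $m(m-1)/2$ responses.

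## 5 Conclusions and Discussion

The first-order theory of optimal subsampling for the functional linear model can be made valid pointwise when $L\gg d$, and simultaneously when $L\gg d\log L$. In general it cannot be made valid for smaller subsamples. The gain is in the number of observations used in the fit, and the draws cost more to compute than independent ones.

We have not obtained these thresholds for functional generalized linear models. A full-data Newton step from a pilot is a penalized least squares problem, so Theorems 1–3 apply to that step. The distance between that step and the fully iterated estimator needs a separate bound. Estimating the sandwich covariance accurately enough to substitute it in (6) is also left open.

## Appendix: Proofs

Every vector in $\mathbb R^m$ equals $\int xN$ for some spline $x$, so in examples we may prescribe the $N_i$. We fix points $t_1,\dots,t_m$ for which $B=(N(t_1),\dots,N(t_m))$ is invertible.

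### A.1 Proof of Proposition 1

(i) The B-splines are nonnegative, sum to one and have integrals $O(1/K)$. Cauchy–Schwarz gives $|N_i|^2\le CK^{-1}\int x_i^2$. The smallest eigenvalue is at most the trace divided by $m$.

(ii) Take $\lambda=0$ and orthogonal vectors $f_1,\dots,f_m$ of equal length with sum $N(t)$. For each $j$, take three observations with $N_i=f_j$ and responses $2,-1,-1$. The data set may be replicated any number of times without affecting the argument. Here $\hat c=0$, $h_i=\alpha_i(t)=1/3$, $p_i=|y_i|/(4m)$ and $\sigma(t)=4m/3$. Assumptions 1 and 2 follow.

Condition on the numbers $L_j$ of draws from the groups. The estimator is undefined if some $L_j=0$. Otherwise $\tilde\beta(t)=\sum_j\phi(U_j)$, where $\phi(U)=6/(2-U)-4$ and the $L_jU_j$ are independent ${\rm Bin}(L_j,1/2)$ variables. We have $\phi(1/2)=0$, $\phi''\ge3/2$ and $|\phi'|\le6$ on $[0,1]$.

Put $Q=\sum_j1/L_j\ge m^2/L\to\infty$. The conditional mean of $\tilde\beta(t)$ is at least $3Q/16$, and its variance is at most $9Q$. Chebyshev's inequality gives $\tilde\beta(t)\ge Q/8$ with probability tending to one. ∎

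### A.2 Proof of Theorem 1

Let $c_u$ minimize (2) with weights $1-u+w_i$. Suppressing $u$ where convenient, put
$$\mu_i=Lp_i,\quad b_i=A_u^{-1}N_i,\quad h_{ij}=N_i^Tb_j,\quad e_i=y_i-N_i^Tc_u,\quad q_i=\rho^{-1/2}H^{1/2}\{b_i-b_i(0)\}.$$
Then $\nu_i=\mu_i+|q_i|^2$ and $\|b_i(0)\|_H^2=h_i\le\rho\mu_i$. Since $\sum_iN_iN_i^T\preceq H$,
$$\sum_jh_{ij}^2\le\|b_i\|_H^2\le2\rho\nu_i,\qquad |h_{ij}|\le\sqrt{h_i}\,\|b_j\|_H\le\sqrt2\rho\sqrt{\nu_i\nu_j}.\tag{7}$$
In particular, each weight increment lies in $(0,2/\mu_i]$.

On $[0,u_0]$ with $u_0<1$, we have $A_u\succeq(1-u_0)H$, so the rates are bounded. The process is therefore well defined there, and the quantities above have all moments. Hence the local martingales below are martingales on $[0,1)$.

Between draws, differentiation gives $\dot b_i=\sum_jh_{ij}b_j$ and $\dot c=-\sum_jb_je_j$. At a draw of $j$, the Sherman–Morrison formula and Step 3 give the jumps $-h_{ij}b_j/\nu_j$ and $b_je_j/\nu_j$, respectively. Let $R_j$ count all draws of $j$, and put $dM_j=dR_j/\nu_j-du$. With integrands evaluated at $u-$,
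$$dc=\sum_jb_je_j\,dM_j,\qquad db_i=-\sum_jh_{ij}b_j\,dM_j,\qquad de_i=-\sum_jh_{ij}e_j\,dM_j.\tag{8}$$
The $M_j$ are orthogonal martingales with $d\langle M_j\rangle=du/\nu_j$.

*Parts (i) and (ii).* By (7) and (8),
$$\frac d{du}E\|b_i-b_i(0)\|_H^2\le2\rho E\|b_i\|_H^2=2\rho\{h_i+E\|b_i-b_i(0)\|_H^2\}.$$
Since $e^{2\rho u}-1\le3\rho u$, Gronwall's inequality gives
$$E(\nu_i-\mu_i)=E|q_i|^2\le3uh_i.\tag{9}$$
Integrating and summing bounds the expected number of extra draws by $2d$. In the same way,
$$\frac d{du}E\|c_u-\hat c\|_H^2\le2\rho E|e|^2\le2\rho\{|r|^2+E\|c_u-\hat c\|_H^2\},$$
so $E\|c_u-\hat c\|_H^2\le3\rho|r|^2$. Thus $b_i$ and $c_u$ converge almost surely and in mean square as $u\uparrow1$.

After the last draw, $A_u=A_1+(1-u)\sum_iN_iN_i^T$. If $A_1v=0$, then $v=(1-u)\sum_ib_iN_i^Tv\to0$, so $v=0$. Hence $A_1$ is invertible and $\tilde c=\lim c_u$. This proves (i) and (ii).

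The remaining arguments rest on the following lemma.

**Lemma 1.** Let $z_i(u)$, $i\le n$, be vectors of a fixed dimension. Suppose each coordinate is a fixed multiple of $e_i$, or is $a^Tb_i$ for a fixed $a$, or is constant in $u$. For a homogeneous polynomial $\Phi$ of even degree $k\ge4$, put
$$S_\Phi=\sum_i\nu_i\Phi(z_i/\sqrt{\nu_i}),\qquad \zeta_i=|z_i|/\sqrt{\nu_i},\qquad S_k=\sum_i\nu_i\zeta_i^k.$$
Then $S_\Phi(u)-S_\Phi(0)$ is a martingale plus $\int_0^u\mathcal D$, where $|\mathcal D|\le C_\Phi\rho S_k$. In particular, $e^{-C_k\rho u}S_k(u)$ is a supermartingale.

*Proof.* The $i$th summand is $f_i(z_i,q_i)$, where $f_i(z,q)=\Phi(z)(\mu_i+|q|^2)^{1-k/2}$. Put $\tau=|h_{ij}|/\sqrt{\nu_i\nu_j}$. By (7) and (8), a draw of $j$ moves $z_i$ by at most $\tau\zeta_j\sqrt{\nu_i}$. It moves $q_i$ by at most $\sqrt2\tau\sqrt{\nu_i}\le\sqrt{\nu_i}/2$.

Write $\zeta=\zeta_i+\zeta_j$. Along the segment of this move, $\mu_i+|q|^2\ge\nu_i/4$ and $|z|\le\zeta\sqrt{\nu_i}$. The $zz$, $zq$ and $qq$ blocks of the Hessian of $f_i$ therefore have operator norms at most $C\zeta^{k-2}$, $C\zeta^{k-1}$ and $C\zeta^k$. So the remainder after the first-order Taylor term is at most
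$$C\tau^2\nu_i\zeta^k\le C\,\frac{h_{ij}^2}{\nu_j}\,(\zeta_i^k+\zeta_j^k).\tag{10}$$
By (8), the first-order terms in the drift cancel the motion between draws. Multiply (10) by $\nu_j$ and sum over $i$ and $j$. The symmetry of $h_{ij}$ and (7) give $|\mathcal D|\le C\rho S_k$. ∎

*Part (iii).* Write $\alpha=\alpha(a)$. For $s>0$ take $z_i=(s\,a^Tb_i,\ e_i/s,\ s\alpha_i,\ r_i/s)$. For quartic $\Phi$, Lemma 1 gives
$$|ES_\Phi(u)-S_\Phi(0)|\le C\rho\,(s^4\|\alpha\|_4^4+s^{-4}\|r\|_4^4)/L.$$
The two choices of $S_\Phi$ below do not depend on $s$. Minimizing over $s$ therefore gives the bound $C\rho\|\alpha\|_4^2\|r\|_4^2/L$.

First take $\Phi(\xi)=\xi_1^2\xi_2^2$. Then $S_\Phi$ equals
$$V_u(a)=\sum_i(a^Tb_i)^2e_i^2/\nu_i.$$
We have $V_0(a)=\sigma^2(a)/L$ and, by (8), $\operatorname{Var}(a^T\tilde c)=\int_0^1EV_u(a)\,du$. This bounds the first term of (4).

Next write $a^T(\tilde c-\hat c)-Z(a)=I_1+I_2$, where
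$$I_1=\sum_i\int_0^1(a^Tb_i\,e_i-\alpha_ir_i)\,dM_i,\qquad I_2=\sum_i\alpha_ir_i\{M_i(1)-R_i^0/\mu_i+1\}.$$
The choice $\Phi(\xi)=(\xi_1\xi_2-\xi_3\xi_4)^2$ has $S_\Phi(0)=0$ and $EI_1^2=\int_0^1ES_\Phi\,du$. This bounds $EI_1^2$.

The braces in $I_2$ are terminal values of orthogonal martingales with variance rates
$$\mu_i\Big(\frac1{\nu_i}-\frac1{\mu_i}\Big)^2+\frac{\nu_i-\mu_i}{\nu_i^2}=\frac{\nu_i-\mu_i}{\mu_i\nu_i}.$$
By (9), $EI_2^2\le2\rho\sigma^2(a)/L$. Together with (1), this proves (4). ∎

### A.3 Proof of Theorem 2

By Theorem 1, it remains only to prove normality of $\sqrt LZ(N(t))/\sigma(t)$. This variable equals $\sum_i\xi_i(R_i^0-\mu_i)$, where $\xi_i=\alpha_i(t)r_i/\{\sqrt Lp_i\sigma(t)\}$ and $\sum_i\mu_i\xi_i^2=1$. Its log characteristic function is $\sum_i\mu_i(e^{\mathrm is\xi_i}-1-\mathrm is\xi_i)$. By the Lindeberg condition, this tends to $-s^2/2$. ∎

### A.4 Proof of Theorem 3

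We use two published inequalities.

- A martingale starting at zero, with jumps at most $b$ in absolute value and predictable variation at most $v$, satisfies $P(\sup|M|\ge x)\le2\exp[-x^2/\{2(v+bx)\}]$ (van de Geer, 1995).
- The maximum of $J\ge2$ jointly Gaussian $N(0,1)$ variables lies in a given interval of length $\delta$ with probability at most $C\delta\sqrt{\log J}$ (Chernozhukov et al., 2015).

*Step 1: discretization.* On each knot interval, the vectors $N(t)/\sigma(t)$ with $t\in T$ lie in a space of bounded dimension. Choose among them a $(KL)^{-1}$-net in the seminorm $\sigma$, of size polynomial in $L$.

Consider the differences between these vectors and their nearest net points. Choose a basis of their span from among them, with determinant at least half the supremum in absolute value. By Cramer's rule, every difference has coefficients in $[-2,2]$ in this basis. By (4) and Assumption 3, each basis vector $a$ satisfies $L\operatorname{Var}(a^T\tilde c)\le C(KL)^{-2}$.

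Summing over the intervals shows that discretization changes the first supremum in (6) by $O_P(1/L)$. The same argument applies to $\mathbb G$. After adding negatives, it suffices to treat the maximum over vectors $a_1,\dots,a_J$ with $\sigma(a_l)=1$ and $J\le L^C$.

*Step 2: two global bounds.* Let $\mathbf h=(h_{ij})$, with columns $\mathbf h_j$. We show that, with probability tending to one,
$$\sum_i\nu_i\le2L\quad\text{and}\quad\|\mathbf h\|_{\rm op}\le L^{1/4}\qquad\text{for all }u<1.\tag{11}$$
The first bound follows from (9) and Doob's inequality for the submartingale $\sum_i|q_i|^2$.

For the second, (8) gives $d\mathbf h=-\sum_j\mathbf h_j\mathbf h_j^TdM_j$. A draw of $j$ subtracts $\kappa vv^T$, where $v=\mathbf h_j/|\mathbf h_j|$ and $\kappa=|\mathbf h_j|^2/\nu_j\le2\rho$. Along this move, the second derivative of $\operatorname{tr}(\mathbf h^2+\mathbf h^4)$ is at most
$$C\kappa^2(1+|\mathbf hv|^2)\le C\rho\,(|\mathbf h_j|^2+|\mathbf h\mathbf h_j|^2)/\nu_j.$$
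Hence $e^{-C\rho u}\operatorname{tr}(\mathbf h^2+\mathbf h^4)$ is a nonnegative supermartingale. Its initial value is at most $2d$, so the second bound fails with probability $O(d/L)$.

*Step 3: concentration of the variance rates.* Put $\eta=C(\rho+L^{-1/10})$. We show that, with probability tending to one, for all $u<1$ and all $a$ of the form $a_l\pm a_{l'}$,
$$|LV_u(a)-\sigma^2(a)|\le\eta\sigma^2(a),\qquad \max_j\frac{\sqrt L\,|a^Tb_je_j|}{\nu_j}\le CL^{-2/5}.\tag{12}$$
If $\sigma(a)=0$, then Assumption 3 and the proof of (4) give $V_u(a)\equiv0$. Otherwise take
$$z_i=\sqrt L\,\big(a^Tb_i/\|\alpha(a)\|_4,\ e_i/\|r\|_4\big).$$
By (1), Assumption 3 and the monotonicity of the norms, $\|\alpha(a)\|_k\le C_k\|\alpha(a)\|_4$ and $\|r\|_k\le C_k\|r\|_4$. Thus $S_k(0)=O(L)$ for each even $k$.

Put $\Lambda=L^{1/100}$. Since $\nu_i\ge L^{1-\gamma}$, Lemma 1 and the maximal inequality give
$$P\big(\sup_u\max_i\zeta_i>\Lambda\big)=O(L^\gamma\Lambda^{-k}).$$
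As $k$ is arbitrary, this probability is smaller than any fixed power of $1/L$. On the complementary event, the second quantity in (12) is at most $C\Lambda^2L^{-1/2}$, as required.

Stop when (11) or the bound $\max_i\zeta_i\le\Lambda$ first fails. Let $\Phi$ be quartic, let $f_i$ be as in Lemma 1, and put $Y_j=\sum_ih_{ij}\nabla f_i$. Before stopping, $|\nabla f_i|\le C\Lambda^4\sqrt{\nu_i}$. So (7) and (11) give
$$|Y_j|^2\le C\Lambda^8L\nu_j,\qquad \sum_j|Y_j|^2\le C\Lambda^8L^{3/2}.$$
A draw of $j$ moves $(z_i,q_i)$ by $-(h_{ij}/\nu_j)(z_j,\rho^{-1/2}H^{1/2}b_j)$, and the last vector has norm at most $C\Lambda\sqrt{\nu_j}$. By (10), the jump of $S_\Phi$ is therefore at most $C\Lambda|Y_j|/\sqrt{\nu_j}+C\Lambda^4$ in absolute value.

It follows that the stopped martingale part of $S_\Phi$ has jumps at most $C\Lambda^5L^{1/2}$ and predictable variation at most $C\Lambda^{10}L^{3/2}$. Its absolute value exceeds $L^{9/10}$ with probability at most $2\exp(-cL^{1/5})$.

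Apply this first to $S_4$. Lemma 1 and Gronwall's inequality give $S_4\le CL$ throughout. Then apply it to $\Phi(\xi)=\xi_1^2\xi_2^2$, which gives $|S_\Phi(u)-S_\Phi(0)|\le C\rho L+L^{9/10}$. Since
$$S_\Phi=\frac{L^2V_u(a)}{\|\alpha(a)\|_4^2\|r\|_4^2},$$
Assumption 3 yields the first bound in (12). The event (11) does not depend on $a$, and a union bound covers the other exceptional events.

*Step 4: Gaussian comparison.* Let $W_u$ be the martingale with coordinates $\sqrt L\,a_l^T(c_u-\hat c)$, and let $\Gamma_u$ be its covariance rate. Let $G\sim N(0,\Gamma_0)$ be independent of it. This is the discretized Gaussian process.

Fix $\delta_0>0$, and put $\delta=\delta_0/\sqrt{\log L}$, $\chi=\delta^{-1}\log J$ and
$$F(x)=\chi^{-1}\log\sum_le^{\chi x_l}.$$
Then $0\le F(x)-\max_lx_l\le\delta$, and $\pi=\nabla F$ is a probability vector. Let $g$ decrease smoothly from 1 to 0 on an arbitrary interval of length $\delta$, with $|g^{(j)}|\le C\delta^{-j}$ for $j\le3$. Define $\Psi(u,x)=Eg\{F(x+\sqrt{1-u}\,G)\}$. It satisfies $\partial_u\Psi=-\frac12\operatorname{tr}(\Gamma_0\nabla^2\Psi)$.

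Let $u_*$ be the first time (11) or (12) fails, or 1 if neither does. Itô's formula gives
$$E\Psi(u_*,W_{u_*})-\Psi(0,0)=\frac12E\int_0^{u_*}\operatorname{tr}\{(\Gamma_u-\Gamma_0)\nabla^2\Psi\}\,du+o(1).\tag{13}$$
To justify the error term, note that the third derivative of $g\circ F$ in a direction $v$ is at most $C\chi^2\delta^{-1}\max_l|v_l|^3$. By (11) and (12), the third-order terms contribute at most $C\chi^2\delta^{-1}L\cdot L^{-6/5}=o(1)$.

Write $\Delta=\Gamma_u-\Gamma_0$. Polarization in (12) gives $|\Delta_{ll'}|\le\eta$. Also,
$$\operatorname{tr}(\Delta\nabla^2F)=\frac\chi2\sum_{l,l'}\pi_l\pi_{l'}(\Delta_{ll}+\Delta_{l'l'}-2\Delta_{ll'}).$$
So (12), applied to the differences $a_l-a_{l'}$, gives $|\operatorname{tr}(\Delta\nabla^2F)|\le\eta\operatorname{tr}(\Gamma_0\nabla^2F)$. Gaussian integration by parts gives, for every $x$,
$$E\operatorname{tr}\{\Gamma_0\nabla^2F(x+\sqrt{1-u}\,G)\}=\frac{E\,G^T\pi}{\sqrt{1-u}}\le\sqrt{\frac{2\log J}{1-u}}.$$
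Since $\nabla^2(g\circ F)=g''\pi\pi^T+g'\nabla^2F$, the integral term in (13) is at most
$$C\eta\,(\delta^{-2}+\delta^{-1}\sqrt{\log J})=O(\eta\log L)=o(1)$$
in absolute value.

As $P(u_*<1)\to0$, we obtain $Eg\{F(W_1)\}-Eg\{F(G)\}\to0$, uniformly in the location of $g$. By the bound on Gaussian maxima, the upper limit of the left side of (6) is at most $C\delta_0$. Let $\delta_0\to0$. ∎

### A.5 Proof of Theorem 4

Assumption 1 holds by construction. The verification of Assumptions 2 and 3 below uses only $p_i\ge\theta/n$.

Put $v_i=\Sigma^{-1/2}N_i$, $\varepsilon_i^*=y_i-N_i^Tc_*$ and
$$\mathcal E=\frac1n\sum_iv_iv_i^T-I,\qquad \Omega=I+\frac\lambda n\Sigma^{-1/2}D\Sigma^{-1/2},\qquad \bar g=\frac1n\sum_i(v_i\varepsilon_i^*-Ev_i\varepsilon_i^*).$$
Scale $a\neq0$ so that $\omega=\Omega^{-1}\Sigma^{-1/2}a$ is a unit vector. The normal equations give
$$n\alpha_i(a)=v_i^T\omega-v_i^T(\Omega+\mathcal E)^{-1}\mathcal E\omega,\qquad r_i=\varepsilon_i^*-v_i^T(\Omega+\mathcal E)^{-1}\bar g.$$

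(i) The kurtosis bound gives $E|v_i|^4\le Cm^2$. Computing second moments shows that $\|\mathcal E\|_{\rm op}=O_P(m/\sqrt n)$ and $|\mathcal E\omega|+|\bar g|=O_P(\sqrt{m/n})$. Since $\Omega\succeq I$ and $m=o(\sqrt n)$, for $k=4$ we have
$$\frac1n\sum_i|n\alpha_i-v_i^T\omega|^k+\frac1n\sum_i|r_i-\varepsilon_i|^k=o_P(1).\tag{14}$$
With $p_i\ge\theta/n$, this gives $\|\alpha\|_4\|r\|_4=O_P(1)$. It also gives
$$\sum_i|\alpha_ir_i|=E|v_1^T\omega|\,E|\varepsilon|+o_P(1)\ge c+o_P(1),$$
which bounds both $\sigma(a)$ and $\sigma_{\rm FLoS}(a)$ from below.

In empirical mean square, $n\alpha_ir_i$ is within $o_P(1)$ of $v_i^T\omega\,\varepsilon_i$, which has a bounded fourth moment. Thus $(n\alpha_ir_i)^2$ is uniformly integrable under the empirical distribution, in probability. The Lindeberg condition follows, and Theorem 2 gives (5).

By Theorem 1(ii), $|r^0-r|^2=o_P(n)$. The kurtosis bound and (14) give $\sum_i|r_i||N_i|\ge cn(E|N_1|^2)^{1/2}$ with probability tending to one. By Cauchy–Schwarz, the probabilities $p_i^0\propto|r_i^0||N_i|$ therefore satisfy $\sum_i|p_i^0-p_i^{\rm FLoS}|=o_P(1)$.

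An index with $p_i<(1-3\theta)p_i^{\rm FLoS}$ has $p_i^{\rm FLoS}-p_i^0\ge\theta^2/n$, so there are $o_P(n)$ such indices. By uniform integrability, they contribute $o_P(1)$ to $\sigma^2(a)$. This proves the variance bound. Finally,
$$a^T(\hat c-c_*)=\omega^T\bar g-\omega^T\mathcal E(\Omega+\mathcal E)^{-1}\bar g=O_P(n^{-1/2}),$$
which proves the claim about $\beta_*$.

(ii) Independent isotropic sub-Gaussian vectors satisfy $\|\mathcal E\|_{\rm op}=O_P(\sqrt{m/n})$ when $m\le n$ (Vershynin, 2018, Theorem 4.6.1). Hence (14) holds for every $k$, uniformly in $\omega$. By symmetrization and contraction, $n^{-1}\sum_i|v_i^T\omega\,\varepsilon_i|$ is within $O_P(\sqrt{m/n})$ of its mean, uniformly in $\omega$. So the lower bound on $\sigma(a)$ is uniform.

The vectors $\omega$ needed in Assumption 3 lie in $O(K^2)$ fixed subspaces of bounded dimension. Apply Chebyshev's inequality to an orthonormal basis of each. This shows that $n^{-1}\sum_i|v_i^T\omega|^k\le C_k$ on all of them, except with probability $O(K^2/n)$. Thus Assumption 3 holds in probability, and Theorem 3 applies. ∎

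### A.6 Proof of Theorem 5

Take $N_i=Bv_i$ and $y_i=v_i^T\vartheta+\varepsilon_i$, where $v_i\sim N(0,I_m)$ and $\varepsilon_i\sim N(0,1)$ are independent. This is the model with a spline slope satisfying $\beta(t_j)=\vartheta_j$.

*A good event.* We have $\max_j|\hat\beta(t_j)-\vartheta_j|=O_P(m^{-2})$. The variances $\sigma^2(t_j)$ are the diagonal entries of
$$(I+\mathcal E)^{-1}\Big(\frac1n\sum_ir_i^2v_iv_i^T\Big)(I+\mathcal E)^{-1}.$$
Both $\mathcal E$ and $n^{-1}\sum_i\varepsilon_i^2v_iv_i^T-I$ have norm $O_P(m/\sqrt n)$, and $n^{-1}\sum_i(r_i-\varepsilon_i)^2|v_i|^2=O_P(m^3/n)$. So, with probability tending to one,
$$\max_j\sigma(t_j)\le1+m^{-1/2},\qquad \sqrt L\max_j|\hat\beta(t_j)-\vartheta_j|\le m^{-1/2},\qquad \max_ih_i\le4m/n.$$
Add the inequalities of Assumption 3, verified in A.5, for $k$ up to a slowly diverging bound. The resulting good event has probability tending to one and does not depend on $\vartheta$.

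*The information in any $L$ rows.* For a set $S$ of $L$ indices, let $D_1,\dots,D_m$ be the squared Cholesky pivots of $\sum_{i\in S}v_iv_i^T$. They are independent, with $D_j\sim\chi^2_{L-j+1}$. Hence $\sum_jD_j\sim\chi^2_f$, where $f=mL-m(m-1)/2$.

We use $P(\chi_f^2\ge f+2\sqrt{fx}+2x)\le e^{-x}$ (Laurent and Massart, 2000) with $x=2L\log n$. Since $L=O(m\log m)$, we have $\sqrt{fx}+x=o(m^2)$. A union bound over at most $n^L$ sets shows that, with probability tending to one, $m^{-1}\sum_jD_j\le L-m/3$ for every $S$.

Given such curves, put the prior $\vartheta\sim N(0,s^2I)$. Choose $s$ so large that the squared pivots of $\sum_{i\in S}v_iv_i^T+s^{-2}I$, again called $D_j$, have mean at most $L-m/4$ for every $S$.

We may assume that exactly $L$ responses are read. Given everything the procedure has seen, $\vartheta$ is Gaussian with this precision matrix. Given also $\vartheta_{j+1},\dots,\vartheta_m$, the coordinate $\vartheta_j$ has variance $1/D_j$.

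Let $\varphi(x)=P(\chi_1^2\le x)$, which is concave, and let $E_j=\{\sqrt L|\tilde\beta(t_j)-\vartheta_j|\le x'\}$. The conditional probability of $E_j$ is at most $\varphi(x'^2D_j/L)$. Concavity, successive conditioning and the arithmetic–geometric mean inequality give
$$\frac1m\sum_jP(E_j)\le\varphi\Big(x'^2\Big(1-\frac m{4L}\Big)\Big),\qquad P\Big(\bigcap_jE_j\Big)\le\varphi\Big(x'^2\Big(1-\frac m{4L}\Big)\Big)^m.\tag{15}$$
On the good event, $\sqrt L|\tilde\beta(t_j)-\hat\beta(t_j)|\le x\sigma(t_j)$ implies $E_j$ with $x'=x+(x+1)m^{-1/2}$.

(i) Take $x=1$. If $L=O(m)$, the first bound in (15) is eventually at most $\varphi(1)-c$.

(ii) Choose $x$ with $\varphi(x^2)^m=1/2$, so that $x^2\sim2\log m$. Šidák's inequality gives $P(\max_j|\mathbb G(t_j)|\le x)\ge\varphi(x^2)^m=1/2$. If $L=O(m\log m)$, then eventually $x'^2\{1-m/(4L)\}\le x^2-c$. The function $e^{v/2}\{1-\varphi(v)\}$ is decreasing in $v$. So the second bound in (15) is at most $2^{-\exp(c/2)}+o(1)$, which stays below $1/2$.

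In each case, averaging yields a data set in the good event, and in (i) an index $j$, for which the coverage is at most the stated bound plus $o(1)$. ∎

### A.7 Proof of Proposition 2

For each pair $\{j,l\}\subset\{1,\dots,m\}$, let the matrix $U$ contain $m^2$ copies of the row with ones in positions $j,l$ and zeros elsewhere. It has rank $m$. Let the $N_i^T$ be the rows of $U(U^TU)^{-1}B^T$. Then $\alpha_i(t_j)=U_{ij}$, and the design has the same column space as $U$.

Suppose that, for $y=0$, a set $S$ of fewer than $m(m-1)/2$ responses is read with positive probability. Then $S$ misses every copy of some pair $\{j,l\}$, and it misses at least one copy of every pair.

Define $y'$ to be 1 on all copies of $\{j,l\}$. For each other pair containing $l$, let $y'$ equal $m^2$ on one copy outside $S$. Let $y'$ be zero elsewhere.

Subtracting column $l$ of $U$ from $y'$ leaves a vector that sums to zero over the copies of each pair, so this vector is the residual. It vanishes on all pairs containing $j$. Hence $y'$ has $\sigma(t_j)=0$ and $\hat\beta(t_j)=m^2$, whereas $y=0$ has $\sigma(t_j)=\hat\beta(t_j)=0$. The procedure must be almost surely exact at $t_j$ for both vectors. They agree on $S$, which is a contradiction. ∎
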